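# Reducibility, amenability, and $\mathcal L_{\omega_1\omega}$ interpretations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Chen showed that countable Borel equivalence relations (CBERs) with class-bijective homomorphisms are dual to the $\mathcal L_{\omega_1\omega}$ theories interpreting a certain auxiliary theory. We extend this duality to all Borel homomorphisms, and deduce the syntactic criteria for reducibility, embeddability and inclusion that they asked for. We then study when the auxiliary theory can be removed. It can be removed for amenability: every $T$-structurable CBER is measure-hyperfinite iff the models of $T$ satisfy a Reiter condition. In contrast, no single theory characterizes treeability or compressibility by interpretability alone. We also show that the Scott theory of an aperiodic CBER cannot always be replaced by the Scott sentence of one structure.

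## 1. Introduction

A CBER is **structurable** by a countable $\mathcal L_{\omega_1\omega}$ theory $T$ if its classes can be made into models of $T$ in a Borel way. Hyperfiniteness, treeability and compressibility are all instances of this notion; see [JKL], [CK].

Let $T_*=T_{\mathsf{LN}}\sqcup T_{\mathsf{sep}}$ be the theory of a set with countably many unary functions whose graphs cover all pairs, and countably many subsets separating points. Banerjee and Chen [BC] proved the following.

- **(A)** Sending a CBER $E$ to its Scott theory $T_E$ is a dual equivalence between CBERs with class-bijective Borel homomorphisms and theories interpreting $T_*$ with one-sorted interpretations.
- **(B)** Every $T$-structurable CBER is $T'$-structurable iff $T'$ is interpretable in $T\sqcup T_*$.

These results cover only class-bijective maps, and criterion (B) refers to $T_*$ as well as to $T$. We remove the first restriction, and decide for several standard classes of CBERs whether the second can be removed.

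### 1.1. Homomorphisms

Analogues of (A) and (B) for reductions, class-injective homomorphisms and inclusions are left open in [BC, §1.5], where it is suggested that they should involve imaginaries. An imaginary interpretation builds from each model $M$ a new model $\alpha^*M$ on a definable set. We call it **pointed** if it comes with a definable map $M\to\alpha^*M$.

**Theorem 1.1** (see Theorem 3.2). *The assignment $E\mapsto T_E$ is a dual equivalence between CBERs with all Borel homomorphisms and theories interpreting $T_*$ with pointed interpretations.*

Statement (A) is the case in which the maps $M\to\alpha^*M$ are bijections.

**Theorem 1.2** (see Corollary 3.4). *Every $T$-structurable CBER is Borel reducible to a $T'$-structurable CBER iff $T'$ is interpretable in $T\sqcup T_*$ on a definable subset of $M\times\mathbb N$. The same holds for embeddings, and for class-injective homomorphisms, if the subset is required to contain $M\times\{0\}$.*

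These two theorems have short proofs. They build on the treatment of smooth homomorphisms and fiber spaces in [CK], and on the correspondence between imaginary interpretations and Borel functors in [Che] and [BC, §5.4]. Imaginaries are also used for structurability in [CTT].

### 1.2. Removing the auxiliary theory

Chen and Kechris [CK, Theorem 1.10] proved that every $T$-structurable CBER is smooth iff some formula defines a finite nonempty set in every countable model of $T$. This criterion does not mention $T_*$. Our main new argument gives such a criterion for amenability.

Informally, $T$ has the **Reiter property** if, for any random model with two random enumerations, some Borel rule turns the two enumerations into nearly the same probability measure on the model (Definition 4.1).

**Theorem 1.3** (see §4.3). *For every theory $T$, the following are equivalent:*

1. *Every $T$-structurable CBER is measure-hyperfinite.*
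2. *Every treeable $T$-structurable CBER is measure-hyperfinite.*
3. *No free probability-measure-preserving (pmp) action of $\mathbb F_2$ has its orbit relation Borel reducible to a $T$-structurable CBER.*
4. *$T$ has the Reiter property.*

For a single structure $A$, this becomes a Kesten-type criterion for the action of $\operatorname{Aut}(A)$ on $\ell^2(A)$; see Corollary 4.7.

Kechris [Kec1] and Jackson–Kechris–Louveau [JKL] introduced notions of amenability for classes of structures and showed that they pass to structurable CBERs. The implication (4)⇒(1) follows their argument. The converse is, to our knowledge, new. It is a relative of the measurable von Neumann–Day theorems of [GL] and [BHI]. Here, however, the automorphism groups need not be locally compact, and no invariant measure is given. We combine an exhaustion argument in the style of [CFW] with the tree-indexed Markov chains of [BP].

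### 1.3. Limits of the correspondence

The best possible improvement of (B) would eliminate $T_*$ for every target class. Say that a theory $T_\flat$ **characterizes** a class $\mathcal C$ of CBERs if, for all theories $T$,
$$\text{every $T$-structurable CBER is in }\mathcal C\iff T_\flat\text{ is interpretable in }T.$$
By [CK], the theory of a finite nonempty subset characterizes smoothness. In general there is no such theory.

**Theorem 1.4** (see §§5.1–5.2). *No theory characterizes treeability, compressibility, or measure-hyperfiniteness. If some theory characterizes hyperfiniteness, then some increasing union of hyperfinite CBERs is not hyperfinite.*

In particular, the Reiter property cannot be replaced by the interpretability of one fixed theory. We do not decide whether some theory characterizes hyperfiniteness.

One might also hope to replace Scott theories of aperiodic CBERs by Scott sentences of single structures. This fails even up to reducibility. Let $\mathcal D$ be the class of CBERs structurable by infinite, finite-dimensional, contractible simplicial complexes.

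**Theorem 1.5** (see §5.3). *Let $A$ be a countable structure such that every member of $\mathcal D$ is Borel reducible to an $A$-structurable CBER. Then some $A$-structurable CBER is not Borel reducible to any member of $\mathcal D$.*

## 2. Preliminaries

### 2.1. Countable Borel equivalence relations

See [Kec2], [Kec3] for background. We write $I_Y=Y^2$, and $\Delta_Y$ for equality on $Y$. A CBER is **measure-hyperfinite** if, for every Borel probability measure, it is hyperfinite on a conull Borel set. A Borel homomorphism $f:E\to F$ is **smooth** if $E\cap\ker f$ is smooth. Reductions and class-injective homomorphisms are smooth. Free actions are Borel and free at every point.

We use the following known results.

- **(F1)** Hyperfiniteness, measure-hyperfiniteness and treeability pass to subrelations and downward along Borel reductions. The first two pass to finite-index extensions. Measure-hyperfiniteness passes to increasing unions. See [JKL], [KM].
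- **(F2)** Let $\mu$ be $E$-quasi-invariant. Suppose there are Borel assignments $x\mapsto q^n_x\in\operatorname{Prob}([x]_E)$ such that $\|q^n_x-q^n_y\|_1\to0$ for all $E$-related $x,y$ in an invariant conull set. Then $E$ is hyperfinite on a conull set. See [CFW], [KM, 10.1].
- **(F3)** The orbit relation of a free pmp action of $\mathbb F_2$ is not measure-hyperfinite. That of a free pmp action of $(\mathbb F_2)^{m+1}$ is not Borel reducible to a CBER structurable by contractible simplicial complexes of dimension at most $m$. For $m=1$, it is in particular not treeable. See [JKL], [Gab, §3], [HK, Appendix D].
- **(F4)** A CBER is compressible iff it has no invariant Borel probability measure [Nad].

**Lemma 2.1.** *Suppose a CBER on $W=\bigsqcup_{i\in\mathbb N}W_i$ is smooth on each Borel set $W_i$. Then any Borel transversal of its restriction to $W_0$ extends to a Borel transversal on $W$.*

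*Proof.* Choose Borel transversals $D_i\subseteq W_i$, with $D_0$ as given. Take the union of the sets $D_i\setminus[W_0\cup\dots\cup W_{i-1}]$, where brackets denote saturation. ∎

### 2.2. Theories and Scott theories

Theories and models are countable, models are nonempty, and languages are relational without nullary symbols. Functions are coded by their graphs. A **one-sorted interpretation** $T'\to T$ is a family of $\mathcal L_{\omega_1\omega}$ formulas defining a model of $T'$ on the universe of each model of $T$. Unqualified interpretations are one-sorted.

The group $S=\operatorname{Sym}(\mathbb N)$ acts on the standard Borel space $\operatorname{Mod}_{\mathbb N}(T)$ of models with universe $\mathbb N$. For a structure $A$, "$A$-structurable" means structurable by its Scott sentence.

We recall the following from [BC, §§3.2–3.4].

- **(S1)** A model of $T_E$ is a set $M$ with a bijection $u$ onto an $E$-class. Isomorphisms are the bijections preserving the labels $u$. Modulo $T_E$, formulas in $n\ge1$ variables correspond through $u$ to Borel sets of pairwise $E$-related $n$-tuples.
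- **(S2)** Interpretations $T\to T_E$ correspond to $T$-structurings of $E$.
- **(S3)** A theory interprets $T_*$ iff it is bi-interpretable with some $T_E$. The theory $T\sqcup T_*$ is the Scott theory of a $T$-structurable CBER $E_{\infty T}$.

## 3. Homomorphisms and imaginaries

### 3.1. Pointed interpretations

**Definition 3.1.** A **sort** over $T$ assigns to each model $M$ the quotient of a countable disjoint union $\bigsqcup_i\delta_i^M$ of definable subsets of finite powers of $M$ by a definable equivalence relation. A relation on sorts is **definable** if its lift to each product of summands is defined by a formula. All formulas are independent of $M$.

A sort is **unary** if each $\delta_i$ has one free variable and no quotient is taken, so that it is a subset of $M\times\mathbb N$. It is **full unary** if, in addition, $\delta_0^M=M$.

An **imaginary interpretation** $\alpha:T'\rightsquigarrow T$ is a sort together with definable relations making it a model $\alpha^*M$ of $T'$. A **pointed interpretation** also has a definable map $\eta:M\to\alpha^*M$. We identify two pointed interpretations if some definable isomorphism between them commutes with their maps $\eta$.

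Every formula of $T'$ defines a definable relation on $\alpha^*M$, since an existential quantifier over the sort becomes a countable disjunction of finite blocks of quantifiers. Hence imaginary interpretations compose. Pointed interpretations compose by also composing their maps $\eta$.

**Theorem 3.2.** *Let $(X,E)$ and $(Y,F)$ be CBERs. Borel homomorphisms $f:E\to F$ correspond bijectively, and compatibly with composition, to pointed interpretations $(\alpha,\eta):T_F\rightsquigarrow T_E$. Under this correspondence:*

- *(a) $f$ is class-injective, class-surjective, or class-bijective iff $\eta$ is always injective, surjective, or bijective, respectively.*
- *(b) $f$ is a reduction iff $\alpha^*M\cong\alpha^*M'$ implies $M\cong M'$.*
- *(c) $f$ is a bijection, and so identifies $E$ with a subrelation of $F$, iff $(M,a)\mapsto(\alpha^*M,\eta(a))$ is bijective on isomorphism types of pointed models.*
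- *(d) $f$ is smooth iff the sort of $\alpha$ is definably isomorphic to a unary sort. If $f$ is class-injective, this sort may be taken full unary, with $\eta(a)=(a,0)$.*

*Proof.* By (S1), every model of $T_E$ is uniquely isomorphic to an $E$-class $C$ labeled by the identity.

Given $(\alpha,\eta)$, let $u_C$ be the labeling of the $T_F$-model $\alpha^*C$. Put $f(x)=u_C(\eta(x))$ for $x\in C$. This is a homomorphism. For Borel $U\subseteq Y$, the condition $u(a)\in U$ is a formula of $T_F$. Pulling it back along $\alpha$ and $\eta$ gives a formula of $T_E$ defining $f^{-1}(U)$. So $f$ is Borel.

Conversely, given $f$, use the Feldman–Moore theorem to choose Borel bijections $h_0=\mathrm{id},h_1,\dots$ of $Y$ whose graphs have union $F$. On $X\times\mathbb N$, define
$$(x,i)\sim(x',j)\iff x\mathrel Ex'\ \text{ and }\ h_if(x)=h_jf(x').$$
The map $(x,i)\mapsto h_if(x)$ identifies $(C\times\mathbb N)/{\sim}$ with the $F$-class containing $f(C)$. Transport the $T_F$-structure along this bijection, and let $\eta(x)=[x,0]$. All the relations involved are Borel, hence definable by (S1). This pointed interpretation induces $f$.

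Suppose two pointed interpretations, with labelings $u_C$ and $u'_C$, induce the same $f$. Then $(u'_C)^{-1}u_C$ is an isomorphism commuting with the maps $\eta$. Its graph is defined by
$$\bigwedge_k\big(u_C(a)\in U_k\leftrightarrow u'_C(a')\in U_k\big),$$
where the $U_k$ are Borel sets separating the points of $Y$. In the other direction, an isomorphism commuting with the maps $\eta$ preserves labels, and hence preserves $f$. So the correspondence is bijective.

The labeling $u_C$ carries $\eta$ to $f|C$. This gives compatibility with composition, and (a). Isomorphism types of models of $T_E$ are the $E$-classes, and those of pointed models are the points of $X$. This gives (b) and (c).

For (d), the restriction of $\sim$ to each $X\times\{i\}$ is a copy of $E\cap\ker f$. If $f$ is smooth, Lemma 2.1 gives a Borel transversal of $\sim$, which is the required unary sort. If $f$ is class-injective, the transversal may be chosen to contain $X\times\{0\}$. Conversely, if the sort is unary, then $\eta$ is a Borel map $X\to X\times\mathbb N$ with kernel $E\cap\ker f$. So $f$ is smooth. ∎

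Together with (S3), this proves Theorem 1.1.

### 3.2. Reducibility via interpretations

The equivalence of (a) and (b) below is due to Chen and Kechris [CK].

**Proposition 3.3.** *For a CBER $(X,E)$ and a theory $T'$, the following are equivalent:*

- *(a) $E$ is Borel reducible to a $T'$-structurable CBER.*
- *(b) $E$ has a smooth homomorphism to a $T'$-structurable CBER.*
- *(c) There is an imaginary interpretation $T'\rightsquigarrow T_E$ on a unary sort.*

*The following are also equivalent:*

- *(a′) $E$ Borel embeds into a $T'$-structurable CBER.*
- *(a″) For some standard Borel $Z$, the disjoint union $E\oplus\Delta_Z$ is a subrelation of a $T'$-structurable CBER.*
- *(b′) $E$ has a class-injective Borel homomorphism to a $T'$-structurable CBER.*
- *(c′) There is an imaginary interpretation $T'\rightsquigarrow T_E$ on a full unary sort.*

*Proof.* Clearly (a) implies (b), and each of (a′), (a″) implies (b′). For (b)⇒(c) and (b′)⇒(c′), compose the interpretation $T'\to T_F$ given by (S2) with the one given by Theorem 3.2(d).

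Assume (c). By (S1), the sort is a Borel set $D\subseteq X\times\mathbb N$ meeting every class of $E\times I_{\mathbb N}$, and $(E\times I_{\mathbb N})|D$ is $T'$-structured. By Lusin–Novikov, we can choose in a Borel way, for each $x$, a point of $D\cap([x]_E\times\mathbb N)$. This gives (a). Under (c′), the map $x\mapsto(x,0)$ gives (a′), and $Z=D\setminus(X\times\{0\})$ gives (a″). ∎

**Corollary 3.4.** *Every $T$-structurable CBER satisfies (a) iff there is an imaginary interpretation $T'\rightsquigarrow T\sqcup T_*$ on a unary sort. The same holds for each of (a′), (a″), (b′), with a full unary sort.*

*Proof.* For necessity, apply Proposition 3.3 to $E_{\infty T}$ and use (S3). For sufficiency, any $T$-structurable $E$ admits an interpretation $T\sqcup T_*\to T_E$. Composing with it gives (c) or (c′). ∎

## 4. Amenability without auxiliary structure

### 4.1. The Reiter property

Fix a theory $T$, and put $X=\operatorname{Mod}_{\mathbb N}(T)$. The group $S$ acts on each $\ell^p(\mathbb N)$ by $(gu)(a)=u(g^{-1}a)$. For a Borel probability measure $\nu$ on $S\times X$ and a Borel map $f:X\to\ell^1(\mathbb N)$, put
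$$D_\nu(f)=\int\|g\,f(M)-f(gM)\|_1\,d\nu(g,M).$$

**Definition 4.1.** The theory $T$ has the **Reiter property** if, for every such $\nu$ and every $\varepsilon>0$, there is a Borel map $p:X\to\operatorname{Prob}(\mathbb N)$ with $D_\nu(p)<\varepsilon$.

**Remark 4.2.** We may approximate $p$ in $L^1$, with respect to the laws of $M$ and $gM$, by a map that has finitely supported values and depends on finitely many atomic facts about $M$. So the rules in Definition 4.1 can be taken finitary and quantifier-free in the language of $T$.

The next lemma produces structurings from cocycles. A **cocycle** for an action $\Lambda\curvearrowright Z$ is a Borel map $c$ from $\Lambda\times Z$ to a group, satisfying $c(\lambda'\lambda,z)=c(\lambda',\lambda z)c(\lambda,z)$.

**Lemma 4.3.** *Let a countable group $\Lambda$ act freely on $Z$, with orbit relation $R$. Let $c:\Lambda\times Z\to S$ be a cocycle, and let $z\mapsto M_z\in X$ be Borel with $M_{\lambda z}=c(\lambda,z)M_z$. Suppose that $\{\lambda:c(\lambda,z)a=a\}$ is finite for all $z$ and $a$.*

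*Then the action $\lambda(z,a)=(\lambda z,c(\lambda,z)a)$ on $Z\times\mathbb N$ has a Borel transversal. For any such transversal $D$, the CBER $(R\times I_{\mathbb N})|D$ is $T$-structurable and Borel bireducible with $R$.*

*Proof.* Each orbit meets each $Z\times\{a\}$ in a finite set, so Lemma 2.1 gives a transversal.

Let $r_z(a)$ be the point of $D$ in the orbit of $(z,a)$. By freeness, $r_z$ is a bijection from $\mathbb N$ onto $D\cap([z]_R\times\mathbb N)$. Since $r_{\lambda z}\circ c(\lambda,z)=r_z$, the image of $M_z$ under $r_z$ depends only on $[z]_R$. These images form a Borel structuring. The map $z\mapsto r_z(0)$ and the projection $D\to Z$ are reductions. ∎

### 4.2. A spectral gap

Call $\nu$ **symmetric** if it is invariant under $(g,M)\mapsto(g^{-1},gM)$. In that case $M$ and $gM$ have the same law $\mu$. Let $\nu_M$ be the conditional law of $g$ given $M$. On $L^2(X\times\mathbb N,\mu\times\text{counting})$, define
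$$(P_\nu\Phi)(M,a)=\int\Phi(gM,ga)\,d\nu_M(g).$$
This is a self-adjoint contraction that preserves nonnegative functions.

**Lemma 4.4.** *If $\nu$ is symmetric and $\|P_\nu\|=1$, then for every $\delta>0$ there is a nonnegative Borel $f:X\to\ell^1(\mathbb N)$ with $\int\|f\|_1\,d\mu=1$ and $D_\nu(f)<\delta$.*

*Proof.* Since $|\langle P_\nu\Phi,\Phi\rangle|\le\langle P_\nu|\Phi|,|\Phi|\rangle$, there are unit vectors $\Phi\ge0$ with $\langle P_\nu\Phi,\Phi\rangle$ arbitrarily close to $1$. Regarding $\Phi$ as a map $X\to\ell^2(\mathbb N)$, we have
$$\int\|g\Phi(M)-\Phi(gM)\|_2^2\,d\nu=2-2\langle P_\nu\Phi,\Phi\rangle.$$
The inequality $\|u^2-v^2\|_1\le\|u-v\|_2\|u+v\|_2$ and Cauchy–Schwarz give
$$D_\nu(\Phi^2)\le2\big(2-2\langle P_\nu\Phi,\Phi\rangle\big)^{1/2}.$$
Take $f=\Phi^2$. ∎

The function $f$ may be concentrated on a small set of models. To obtain the Reiter property, we normalize it and exhaust the space.

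**Proposition 4.5.** *If $\|P_\nu\|=1$ for every symmetric $\nu$, then $T$ has the Reiter property.*

*Proof.* Fix $\nu$ and $\delta>0$. Symmetrizing $\nu$ does not change $D_\nu$, so assume $\nu$ is symmetric. For Borel $B\subseteq X$, let $D_B(f)$ be the integral defining $D_\nu(f)$, restricted to the pairs with $M,gM\in B$.

*Claim.* If $\mu(B)>0$, then there are a Borel set $C\subseteq B$ of positive measure and a Borel map $p_C$, with values in $\operatorname{Prob}(\mathbb N)$ on $C$ and zero elsewhere, such that $D_B(p_C)<3\delta\mu(C)$.

To prove this, sample $(g,M)$ from $\nu$ conditioned on $M\in B$, and replace $g$ by the identity if $gM\notin B$. The resulting law is symmetric, and its marginal is $\mu$ conditioned on $B$. Applying Lemma 4.4 to it gives $f\ge0$, which we take to be zero outside $B$, such that
$$D_B(f)<\delta\int\|f\|_1\,d\mu.$$

For nonnegative $u\in\ell^1(\mathbb N)$ and $t>0$, put $u^t=u/\|u\|_1$ if $\|u\|_1>t$, and $u^t=0$ otherwise. If $0<r=\|u\|_1\le s=\|v\|_1$, then
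$$\int_0^\infty\|u^t-v^t\|_1\,dt=\Big\|u-\frac rs v\Big\|_1+(s-r)\le\|u-v\|_1+2(s-r)\le3\|u-v\|_1.$$
The final bound also holds when $u=0$. Therefore
$$\int_0^\infty D_B(f^t)\,dt\le3D_B(f)<3\delta\int_0^\infty\mu\{\|f\|_1>t\}\,dt.$$
For some $t$, the set $C=\{\|f\|_1>t\}$ and the map $p_C=f^t$ satisfy the claim.

Now apply the claim by transfinite recursion to $B_\xi=X\setminus\bigcup_{\zeta<\xi}C_\zeta$, obtaining $C_\xi$ and $p_\xi$. Each $C_\xi$ has positive measure, so after countably many steps the remainder is null. Let $p$ equal $p_\xi$ on $C_\xi$, and a fixed probability vector on the remainder.

For almost every $(g,M)$, there is a least $\xi$ such that $C_\xi$ contains $M$ or $gM$. Both models then lie in $B_\xi$, and
$$\|gp(M)-p(gM)\|_1\le2\|gp_\xi(M)-p_\xi(gM)\|_1.$$
Indeed, if both lie in $C_\xi$, the two norms agree. Otherwise the right side equals $2$. Hence $D_\nu(p)\le2\sum_\xi D_{B_\xi}(p_\xi)\le6\delta$. ∎

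### 4.3. Trees of models

**Proposition 4.6.** *Suppose $\rho=\|P_\nu\|<1$ for some symmetric $\nu$. Then the orbit relation of some free pmp action of $\mathbb F_2$ is Borel bireducible with a $T$-structurable CBER.*

*If $\nu$ is concentrated on $\operatorname{Aut}(A)\times\{A\}$, the action may be taken to be the Bernoulli shift on $[0,1]^{\mathbb F_2}$, restricted to an invariant conull set.*

*Proof.* Let $s_1,s_2$ freely generate $\mathbb F_2$, and give $\mathbb F_2$ the tree with edges $\{w,s_iw\}$. Let $Z$ be the standard Borel space of families
$$z=\big((M_w)_{w\in\mathbb F_2},(g_{v,w})_{v,w\in\mathbb F_2}\big)$$
with $M_w\in X$, $g_{v,w}\in S$, $g_{v,w}M_w=M_v$ and $g_{u,v}g_{v,w}=g_{u,w}$. The group acts by
$$M_w(\lambda z)=M_{w\lambda}(z),\qquad g_{v,w}(\lambda z)=g_{v\lambda,w\lambda}(z).$$
Then $c(\lambda,z)=g_{\lambda,1}(z)$ is a cocycle, and $M_1(\lambda z)=c(\lambda,z)M_1(z)$.

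Define a probability measure $m$ on $Z$ as follows. Sample $M_1$ from $\mu$. Then move outward from $1$. On each edge from $w$ to $v$, sample $g_{v,w}$ from $\nu_{M_w}$, conditionally independently of all other choices so far. These data determine $z$.

If we start instead from a neighbor of $1$, only one edge is traversed in the opposite direction. By symmetry of $\nu$, the joint law of the data on that edge is unchanged. So $m$ does not depend on the starting vertex, and is therefore invariant.

Along the path from $1$ to $\lambda$, the pairs $(M_w,g_{w,1}a)$ form a Markov chain with transition operator $P_\nu$. Let $\Phi_a$ be the indicator of $X\times\{a\}$, a unit vector. Then
$$m\{z:c(\lambda,z)a=a\}=\langle P_\nu^{|\lambda|}\Phi_a,\Phi_a\rangle\le\rho^{|\lambda|}.$$
Choose $k$ with $3\rho^k<1$, and let $\Lambda=\langle s_1^k,s_2^k\rangle\cong\mathbb F_2$. A reduced word of length $n$ in these generators has length $kn$ in $s_1,s_2$. Hence
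$$\sum_{\lambda\in\Lambda}m\{z:c(\lambda,z)a=a\}\le1+\sum_{n\ge1}4\cdot3^{n-1}\rho^{kn}<\infty.$$
By Borel–Cantelli, the finiteness hypothesis of Lemma 4.3 holds for $\Lambda$ almost everywhere. Take the product of $Z$ with the shift on $[0,1]^\Lambda$. Restrict to an invariant conull Borel set on which the action is free and that hypothesis holds. Lemma 4.3 gives the first assertion.

If $\nu$ is concentrated on $\operatorname{Aut}(A)\times\{A\}$, the labels $g_{s_iw,w}$ are independent and identically distributed. So $Z$ is a Bernoulli shift of $\mathbb F_2$, and hence of $\Lambda$. Its product with $[0,1]^\Lambda$ is a Bernoulli shift with atomless base. ∎

*Proof of Theorem 1.3.* The implication (1)⇒(2) is trivial, and (1)⇒(3) follows from (F1) and (F3).

If (4) fails, Propositions 4.5 and 4.6 give a $T$-structurable CBER bireducible with the orbit relation of a free pmp action of $\mathbb F_2$. By (F1) and (F3), it is treeable and not measure-hyperfinite. So both (2) and (3) fail.

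It remains to prove (4)⇒(1). Let $(Y,E)$ be $T$-structured, and let $m$ be a Borel probability measure on $Y$. The finite classes form a hyperfinite part, so assume $E$ is aperiodic. Let $\gamma_0,\gamma_1,\dots$ enumerate a group of Borel bijections generating $E$. Replacing $m$ by $\sum_k2^{-k-1}(\gamma_k)_*m$, assume it is quasi-invariant.

Choose Borel enumerations $e_y:\mathbb N\to[y]_E$. Let $M_y\in X$ be the pullback along $e_y$ of the structure on $[y]_E$. Let $\nu$ be the law of $(e_{\gamma_ky}^{-1}e_y,M_y)$, where $y$ has law $m$ and $k$ is chosen independently with probability $2^{-k-1}$.

Choose $p_n$ with $D_\nu(p_n)<2^{-n}$, and put $q^n_y=(e_y)_*p_n(M_y)$. Then
$$\sum_n\sum_k2^{-k-1}\int\|q^n_y-q^n_{\gamma_ky}\|_1\,dm(y)=\sum_nD_\nu(p_n)<\infty.$$
Thus, for almost every $y$, we have $\|q^n_y-q^n_{\gamma_ky}\|_1\to0$ for all $k$. Apply (F2). ∎

Since $T$ and $T\sqcup T_*$ structure the same CBERs, it follows that $T$ has the Reiter property iff $T\sqcup T_*$ does.

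### 4.4. Single structures

**Corollary 4.7.** *For a countably infinite structure $A$, exactly one of the following holds:*

1. *For every symmetric Borel probability measure $\nu$ on $\operatorname{Aut}(A)$, the operator $\int g\,d\nu(g)$ on $\ell^2(A)$ has norm $1$.*
2. *The orbit relation of the Bernoulli shift on $[0,1]^{\mathbb F_2}$, restricted to some invariant conull set, is Borel reducible to an $A$-structurable CBER.*

*Moreover, (1) holds iff every $A$-structurable CBER is measure-hyperfinite.*

*Proof.* Let $A$ have universe $\mathbb N$. If (1) fails, Proposition 4.6 gives (2). By Theorem 1.3, it now suffices to show that (1) implies the Reiter property for the Scott sentence of $A$.

Using a Borel transversal for the cosets of $\operatorname{Aut}(A)$ in $S$, choose a Borel map $M\mapsto h_M\in S$ with $h_MM=A$. Given $\nu$ on $S\times X$, let $\nu'$ be the symmetrization of the law of $h_{gM}\,g\,h_M^{-1}\in\operatorname{Aut}(A)$.

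By (1) and Lemma 4.4, there is $p_0\in\operatorname{Prob}(\mathbb N)$ with $\int\|hp_0-p_0\|_1\,d\nu'(h)<\varepsilon$. Then $p(M)=h_M^{-1}p_0$ satisfies $D_\nu(p)<\varepsilon$. ∎

## 5. Counterexamples

The proof of Theorem 1.4 rests on the following bound on complexity.

**Lemma 5.1.** *Let $A_t$ be structures on $\mathbb N$, indexed by a standard Borel space. Suppose that, for all tuples $\bar a,\bar b$, the set of $t$ for which $\bar a,\bar b$ lie in the same $\operatorname{Aut}(A_t)$-orbit is Borel. If some theory characterizes $\mathcal C$, then*
$$\{t:\text{every $A_t$-structurable CBER is in }\mathcal C\}$$
*is analytic.*

*Proof.* By Scott's theorem, a relation on a countable structure is $\mathcal L_{\omega_1\omega}$-definable iff it is invariant under automorphisms. So $T_\flat$ is interpretable in the Scott sentence of $A_t$ iff there is a model of $T_\flat$ on $\mathbb N$ whose relations are unions of $\operatorname{Aut}(A_t)$-orbits. This is an analytic condition on $t$. ∎

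Neither the set of well-founded trees on $\mathbb N$ nor the set of well-orders of $\mathbb N$ is analytic [Kec2].

### 5.1. Treeability

Let $Q=\mathbb F_2\times\mathbb F_2$, and fix a surjective homomorphism $\mathbb F_4\to Q$. For a nonempty tree $t\subseteq\mathbb N^{<\omega}$, let $G_n$ be the free product of

- a copy $Q_s$ of $Q$ for each $s\in t$ with $|s|=n$, and
- a copy $F_s$ of $\mathbb F_4$ for each $s\in t$ with $|s|<n$.

Define a surjective homomorphism $\pi_n:G_{n+1}\to G_n$ as follows. It maps $Q_{s^\frown i}$ identically onto $Q_s$. For $|s|=n$, it maps $F_s$ onto $Q_s$ by the fixed surjection. For $|s|<n$, it is the identity on $F_s$.

Let $A_t=\bigsqcup_nG_n$, equipped with a predicate for each $G_n$, all left multiplications, and the maps $\pi_n$. Its automorphisms are the right multiplications by elements of $\varprojlim G_n$. Since the $\pi_n$ are surjective, two tuples in $G_0\sqcup\dots\sqcup G_n$ lie in the same orbit iff right multiplication by some element of $G_n$ and its images carries one to the other. After a Borel enumeration of the universes, the hypothesis of Lemma 5.1 therefore holds.

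**Proposition 5.2.** *Every $A_t$-structurable CBER is treeable iff $t$ is well-founded.*

*Proof.* An infinite branch of $t$ gives a copy of $Q$ in $\varprojlim G_n$ acting freely on $A_t$. Apply Lemma 4.3 to a free pmp action of $Q$, with the cocycle given by this embedding. By (F3), the resulting $A_t$-structurable CBER is not treeable.

Now suppose $t$ is well-founded and $(Y,E)$ is $A_t$-structured. Then $Y=\bigsqcup_nY_n$, where $E|Y_n$ is induced by a free action of $G_n$. There are also equivariant Borel surjections $\pi_n:Y_{n+1}\to Y_n$ with $\pi_n(y)\mathrel Ey$. For $H\le G_n$, write $E_H$ for the orbit relation of $H$ on $Y_n$.

We prove that $E_{Q_s}$ is treeable by well-founded induction on $s\in t$. Let $n=|s|$ and $H=\pi_n^{-1}(Q_s)\le G_{n+1}$. The map $\pi_n$ is a countable-to-one surjective reduction of $E_H$ to $E_{Q_s}$. Its Borel sections are reductions in the other direction, so it suffices to show that $E_H$ is treeable.

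By the Kurosh subgroup theorem, $H$ is a free product of free groups and groups of the form $H\cap gQ_ug^{-1}$, with $|u|=n+1$. The map $\pi_n$ embeds such an intersection into the intersection of $Q_s$ with a conjugate of $Q_{u|n}$. It is therefore trivial unless $u$ is a child of $s$.

By induction and (F1), every factor of $H$ thus has a treeable orbit relation. Since the action is free, the union of treeings for the factors is a treeing of $E_H$. This completes the induction. Finally, $E$ is bireducible with $E|Y_0=E_{Q_\emptyset}$. ∎

By Lemma 5.1, no theory characterizes treeability.

### 5.2. Compressibility and hyperfiniteness

Let $L$ be a linear order on $\mathbb N$. An **$L$-filtered group** is a countable group $\Lambda$ with a map $\operatorname{lev}:\Lambda\setminus\{1\}\to L$ such that, for every $l$, the sets
$$\{1\}\cup\{\operatorname{lev}<l\}\ \subseteq\ \{1\}\cup\{\operatorname{lev}\le l\}$$
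are subgroups, the first of index $2$ in the second.

For $x\ne y$, put $d(x,y)=\operatorname{lev}(x^{-1}y)$. Let $B(\Lambda)$ be the structure on $\Lambda$ with a binary relation $d(x,y)=l$ for each $l$. Left translations are automorphisms. Let $B_L$ be this structure for the group $\bigoplus_L\mathbb Z/2$, where the level of an element is the maximum of its support.

**Lemma 5.3.** *For $L$-filtered groups $\Lambda,\Lambda'$, every finite partial isomorphism $B(\Lambda)\to B(\Lambda')$ extends to an isomorphism.*

*Proof.* By back-and-forth, it suffices to extend a finite partial isomorphism $\varphi$ to one new point $x$. We may assume its domain is nonempty. Choose $y$ in the domain minimizing $l=d(y,x)$, and send $x$ to any $x'$ with $d(\varphi(y),x')=l$.

Let $w\ne y$ be in the domain. If $d(w,y)=l$, the index condition gives $d(w,x)<l$, contradicting minimality. So $d(w,y)\ne l$, and
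$$d(w,x)=\max(d(w,y),l)=d(\varphi(w),x').\qquad∎$$

Put $\Lambda_0=\mathbb F_2\times\bigoplus_{\mathbb N}\mathbb Z/2$. Let $B'_L$ be the disjoint union of $B_L$ and the set $\Lambda_0$, with a predicate distinguishing the two parts and with the left multiplications on the second part. By Lemma 5.3, the families $B_L$ and $B'_L$ both satisfy the hypothesis of Lemma 5.1.

**Proposition 5.4.** *The following are equivalent:*

1. *$L$ is a well-order.*
2. *Every $B_L$-structurable CBER is measure-hyperfinite.*
3. *Every $B'_L$-structurable CBER is compressible.*

*If increasing unions of hyperfinite CBERs are hyperfinite, then (2) may be replaced by the same statement for hyperfiniteness.*

*Proof.* (1)⇒(2). On a $B_L$-structured CBER $E$, the balls of $d$ define Borel subrelations $E_{<l}\subseteq E_{\le l}$ of index $2$. Each $E_{<l}$ is either equality or the union of the chain $(E_{\le l'})_{l'<l}$. Also, $E$ is the union of all the $E_{\le l}$. Transfinite induction and (F1) show that $E$ is measure-hyperfinite. Under the additional hypothesis, the same induction shows that $E$ is hyperfinite.

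(2)⇒(3). Let $E$ be $B'_L$-structured. Its $B_L$-part meets every class, so $E$ is measure-hyperfinite. Its $\Lambda_0$-part also meets every class, and hence has positive measure for any $E$-invariant probability measure. Such a measure would give a free pmp action of $\mathbb F_2$ inside $E$, contradicting (F1) and (F3). So $E$ is compressible by (F4).

Now suppose $L$ is not a well-order. Choose $l_0>l_1>\cdots$ whose range has infinite complement. Since $\mathbb F_2$ is residually a finite $2$-group, it has a chain of subgroups $\mathbb F_2=K_0>K_1>\cdots$ with successive indices $2$ and trivial intersection.

Give the elements of $K_n\setminus K_{n+1}$ level $l_n$. Assigning to a pair the largest level of its nontrivial coordinates makes
$$\mathbb F_2\times\bigoplus_{l\notin\{l_n:\,n\in\mathbb N\}}\mathbb Z/2\ \cong\ \Lambda_0$$
an $L$-filtered group. By Lemma 5.3, $\Lambda_0$ therefore acts freely and transitively on $B_L$ by automorphisms.

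Let $R$ be the orbit relation of a free pmp action of $\Lambda_0$ on a space $Z$. By Lemma 4.3, $R$ is bireducible with a $B_L$-structurable CBER. So (2) fails, as does its hyperfinite version.

The group $\Lambda_0$ also acts freely by automorphisms on $B'_L$, with two orbits. Choose orbit representatives $a_0,a_1$, and apply Lemma 4.3 with $D=Z\times\{a_0,a_1\}$. It shows that $R\times I_2$ is $B'_L$-structurable. This CBER has an invariant probability measure, so (3) fails. ∎

Lemma 5.1 and Proposition 5.4 complete the proof of Theorem 1.4.

### 5.3. Scott sentences

*Proof of Theorem 1.5.* The hypothesis forces $A$ to be infinite, so let its universe be $\mathbb N$. Given a pmp action of a group on $(Z,m)$ and a cocycle $c$ into $\operatorname{Aut}(A)$, consider the matrices
$$Q_\lambda(a,b)=m\{z:c(\lambda,z)a=b\}$$
as operators on $\ell^2(\mathbb N)$.

*Step 1. For each $n\ge1$, the group $\Lambda_n=(\mathbb F_2)^n$ has a pmp action on a space $(Z_n,m_n)$ and a cocycle $c_n$ with $\sum_{\lambda\ne1}\|Q_\lambda\|\le2^{-n-1}$.*

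Let $\Gamma=(\mathbb F_\infty)^n$ act freely and pmp on $Y$. The product of $n$ Cayley trees has an invariant triangulation with no new vertices, so the orbit relation lies in $\mathcal D$. Let $f$ reduce it to an $A$-structured CBER. Choose Borel isomorphisms $\varphi_x$ from the class of $x$ in that CBER to $A$, and put
$$c_0(\gamma,y)=\varphi_{f(\gamma y)}\varphi_{f(y)}^{-1}.$$

The associated action on $Y\times\mathbb N$ is free and measure-preserving. It is also smooth, because $(y,a)\mapsto\varphi_{f(y)}^{-1}(a)$ is a complete invariant. Its representation on $L^2(Y\times\mathbb N)$ is therefore a multiple of the regular representation. Compressing to the functions that do not depend on $y$, we get
$$\Big\|\sum_\gamma\kappa(\gamma)Q_\gamma\Big\|\le\|\kappa\|_{\mathrm{reg}}\tag{5.1}$$
for every probability measure $\kappa$ on $\Gamma$. The right side is the norm of convolution by $\kappa$ on $\ell^2(\Gamma)$.

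By [Kes], there are symmetric probability measures $\theta$ on $\mathbb F_\infty$ with $\rho=\|\theta\|_{\mathrm{reg}}$ arbitrarily small. Label the edges of the tree of $\mathbb F_2$ independently with law $\theta$, as in Proposition 4.6. This gives a pmp action $\mathbb F_2\curvearrowright W$ and a cocycle into $\mathbb F_\infty$ whose value at $\lambda$ has law $\theta^{*|\lambda|}$. Taking $n$ copies gives an action $\Lambda_n\curvearrowright W^n$ and a cocycle $b$ into $\Gamma$.

On $Z_n=W^n\times Y$, define
$$\lambda(w,y)=(\lambda w,b(\lambda,w)y),\qquad c_n(\lambda,(w,y))=c_0(b(\lambda,w),y).$$
For $\lambda=(\lambda_1,\dots,\lambda_n)$, (5.1) gives $\|Q_\lambda\|\le\rho^{|\lambda_1|+\dots+|\lambda_n|}$. Hence
$$\sum_{\lambda\ne1}\|Q_\lambda\|\le\Big(\sum_{v\in\mathbb F_2}\rho^{|v|}\Big)^n-1,$$
which is at most $2^{-n-1}$ when $\rho$ is small.

*Step 2. The free product $\Lambda$ of all the $\Lambda_n$ has a free pmp action whose orbit relation is bireducible with an $A$-structurable CBER.*

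Coinduce each $Z_n$ to $\Lambda$. That is, take the maps $\zeta_n:\Lambda\to Z_n$ satisfying $\zeta_n(\lambda h)=\lambda\zeta_n(h)$ for $\lambda\in\Lambda_n$. Their values on distinct cosets $\Lambda_nh$ are independent with law $m_n$, and $\Lambda$ acts by $(h'\zeta_n)(h)=\zeta_n(hh')$. Let $Z$ be the product of these spaces and $[0,1]^\Lambda$.

Since $\Lambda$ is a free product, there is a unique cocycle $c$ on $Z$ with $c(\lambda,z)=c_n(\lambda,\zeta_n(1))$ for $\lambda\in\Lambda_n$. For a reduced word $\lambda=\lambda_k\cdots\lambda_1$ with $\lambda_j\in\Lambda_{n_j}$, the element $c(\lambda,z)$ is the ordered product of the elements
$$c_{n_j}\big(\lambda_j,\zeta_{n_j}(\lambda_{j-1}\cdots\lambda_1)\big).$$
These are independent, because the pairs $(n_j,\Lambda_{n_j}\lambda_{j-1}\cdots\lambda_1)$ are distinct. Thus $Q_\lambda=Q_{\lambda_1}\cdots Q_{\lambda_k}$, and
$$\sum_{\lambda\in\Lambda}Q_\lambda(a,a)\le\sum_{k\ge0}\Big(\sum_{n\ge1}2^{-n-1}\Big)^k=2.$$
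By Borel–Cantelli, Lemma 4.3 applies on an invariant conull set, with $M_z=A$.

*Step 3.* Suppose the CBER from Step 2 reduces to a member of $\mathcal D$. Partition according to dimension. For some $d\geq 1$, there is then an invariant Borel set $Z'\subseteq Z$ of positive measure on which the orbit relation of $\Lambda$ reduces to a CBER structurable by contractible complexes of dimension at most $d$.

The same map is a smooth homomorphism on the orbit relation of $\Lambda_{d+1}\curvearrowright Z'$. By Proposition 3.3, that relation also reduces to such a CBER. This contradicts (F3). ∎

## References

- **[BC]** R. Banerjee and R. Chen, *Structurable equivalence relations and $\mathcal L_{\omega_1\omega}$ interpretations*, arXiv:2409.02896.
- **[BP]** I. Benjamini and Y. Peres, *Markov chains indexed by trees*, Ann. Probab. 22 (1994).
- **[BHI]** L. Bowen, D. Hoff and A. Ioana, *von Neumann's problem and extensions of non-amenable equivalence relations*, Groups Geom. Dyn. 12 (2018).
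- **[Che]** R. Chen, *Borel functors, interpretations, and strong conceptual completeness for $\mathcal L_{\omega_1\omega}$*, Trans. Amer. Math. Soc. 372 (2019).
- **[CK]** R. Chen and A. S. Kechris, *Structurable equivalence relations*, Fund. Math. 242 (2018); arXiv:1606.01995.
- **[CTT]** R. Chen, A. Tserunyan and R. Tucker-Drob, *Finite index extensions of treeable equivalence relations are treeable*, arXiv:2610.08986.
- **[CFW]** A. Connes, J. Feldman and B. Weiss, *An amenable equivalence relation is generated by a single transformation*, Ergodic Theory Dynam. Systems 1 (1981).
- **[Gab]** D. Gaboriau, *Invariants $\ell^2$ de relations d'équivalence et de groupes*, Publ. Math. IHÉS 95 (2002).
- **[GL]** D. Gaboriau and R. Lyons, *A measurable-group-theoretic solution to von Neumann's problem*, Invent. Math. 177 (2009).
- **[HK]** G. Hjorth and A. S. Kechris, *Rigidity theorems for actions of product groups and countable Borel equivalence relations*, Mem. Amer. Math. Soc. 177 (2005).
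- **[JKL]** S. Jackson, A. S. Kechris and A. Louveau, *Countable Borel equivalence relations*, J. Math. Log. 2 (2002).
- **[Kec1]** A. S. Kechris, *Amenable equivalence relations and Turing degrees*, J. Symbolic Logic 56 (1991).
- **[Kec2]** A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- **[Kec3]** A. S. Kechris, *The Theory of Countable Borel Equivalence Relations*, Cambridge University Press, 2024.
- **[KM]** A. S. Kechris and B. D. Miller, *Topics in Orbit Equivalence*, Lecture Notes in Math. 1852, Springer, 2004.
- **[Kes]** H. Kesten, *Symmetric random walks on groups*, Trans. Amer. Math. Soc. 92 (1959).
- **[Nad]** M. G. Nadkarni, *On the existence of a finite invariant measure*, Proc. Indian Acad. Sci. Math. Sci. 100 (1990).
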